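# A short proof of Crowley's characterization of matroid Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowley characterized matroid Schubert varieties among the equivariant compactifications of a vector group, and extended the result to partial compactifications and their morphisms. We give a short proof of both theorems. The main step is an induction on dimension that examines one fibre of one map. We also prove directly, by deletion and restriction, that matroid Schubert varieties are normal. The whole argument therefore uses only textbook algebraic geometry.

## 1. Introduction

### The theorems

Varieties are irreducible and separated over $\mathbb C$. Let $V$ be a finite-dimensional complex vector space. A *$V$-embedding*, or equivariant partial compactification, is a variety $X$ containing $V$ as a dense open subset, with an action $(v,x)\mapsto v+x$ extending addition. A *morphism of embeddings* is a morphism of varieties that restricts to a linear map of the vector spaces. We write $V_x$ for the stabilizer of $x$, and consider three conditions.

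- **(FO)** There are finitely many orbits.
- **(OP)** Every orbit contains a limit $\lim_{t\to\infty}tv$ with $v\in V$.
- **(SL)** Every $x\in X$ lies on a *slice*: a locally closed $V_x$-stable subvariety $S$ such that $V*_{V_x}S\to X$ is an open embedding.

If $W$ is a linear complement of $V_x$, the map in (SL) is just $W\times S\to X$, $(w,s)\mapsto w+s$.

An *arrangement* $\mathcal A$ is a finite set of linear hyperplanes $H=\ker f_H$ in $V$. Its *flats* are the intersections of its subsets, including $V$. It is *essential* if $0$ is a flat. In that case $(f_H)_{H\in\mathcal A}$ embeds $V$ in $\mathbb C^{\mathcal A}$. The closure $Y_{\mathcal A}$ of $V$ in $(\mathbb P^1)^{\mathcal A}$ is the *matroid Schubert variety*. It is a $V$-embedding under coordinatewise addition.

**Theorem A** (Crowley [C]). *For a complete $V$-embedding $X$, the following are equivalent.*

1. *$X$ is equivariantly isomorphic to a matroid Schubert variety.*
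2. *$X$ is normal and satisfies (FO) and (SL).*
3. *$X$ is normal and satisfies (FO) and (OP).*

A *partial arrangement* in $V$ is a finite set $\mathcal L$ of subspaces that contains $0$, is closed under intersection, and has the following property: for each $F\in\mathcal L$, the members contained in $F$ are the flats of an essential arrangement $\mathcal A_F$ in $F$. A *morphism* $(V,\mathcal L)\to(V',\mathcal L')$ is a linear map $T:V\to V'$ such that

- **(M1)** for each $F\in\mathcal L$, some member of $\mathcal L'$ contains $T(F)$;
- **(M2)** $F\cap T^{-1}(F')\in\mathcal L$ for all $F\in\mathcal L$ and $F'\in\mathcal L'$.

**Theorem B** (Crowley [C]). *There is a fully faithful embedding $\mathcal L\mapsto Y_{\mathcal L}$ of the category of partial arrangements into the category of embeddings of vector groups. The stabilizers of $Y_{\mathcal L}$ are the members of $\mathcal L$. For any $V$-embedding $X$, each of conditions (2) and (3) above holds if and only if $X$ is isomorphic to some $Y_{\mathcal L}$.*

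### Previous work and what is new

To my knowledge, Crowley's proof is the only one in the literature. Later work treats related varieties, such as those of subspace arrangements [CSW] and hypersurfaces satisfying (OP) [S]. Crowley's proof of Theorem A has six stages.

1. Develop a theory of minimal slices and distinguished points.
2. Prove that minimal slices are complete, using compactly supported cohomology.
3. Prove that orbits correspond bijectively to stabilizers, and that the stabilizers are the flats of an arrangement.
4. Construct maps $X\to\mathbb P^1$ by linearizing line bundles and computing their sections.
5. Check orbit by orbit that $X\to Y_{\mathcal A}$ is bijective, and apply Zariski's main theorem.
6. Obtain the required normality of $Y_{\mathcal A}$ from Brion's theorem on multiplicity-free subvarieties [B] and the multidegree computation of Ardila and Boocher [AB].

The theorems are Crowley's; what is new here is the proof. We replace the hypothesis "complete" by "has a fixed point" and induct on dimension (Proposition 5). Completeness of slices then comes from the induction hypothesis, and the maps to $\mathbb P^1$ are simply linear forms. It suffices to show that the fixed point is isolated in its fibre, because equivariance spreads a local isomorphism there over the whole target.

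This removes minimal slices, cohomology, line bundles, the orbit–flat correspondence for $X$, and the bijectivity check. The two theorems in stage 6 are replaced by an elementary induction (Lemma 2).

I keep from [C] the plan of mapping $X$ to a product of lines and applying Zariski's main theorem. I also keep the pole argument in Lemma 4 and the gluing and separatedness argument in Section 5. Lemma 1 is known [PXY]. The use of directional degrees with deletion and restriction in Lemma 2 is modelled on the theory of power ideals [AP]; see also [CL]. No result of these papers is assumed.

### Standard facts

**(F1)** On a normal variety, a rational function that is not regular at $x$ has a pole along a prime divisor through $x$ [H, II.6.3A].

**(F2)** In any variety, every irreducible component of the complement of a nonempty affine open subset has codimension one [EGA, 21.12.7].

**(F3)** Let $\phi:X\to Y$ be a dominant morphism of varieties, and let $x$ be isolated in its fibre. Then $\dim X=\dim Y$. If moreover $\phi$ is birational and $Y$ is normal, then $\phi$ is an open embedding near $x$. These are the fibre dimension theorems and Zariski's main theorem [M, I.8 and III.9].

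We use the following elementary remarks freely. Stabilizers are linear subspaces and are constant along orbits. Each orbit is an affine space $V/V_x$, open in its closure. Irreducible components of closed $V$-stable sets are $V$-stable. Under (FO), every irreducible closed stable set has a dense orbit. A limit $\lim tv$ is fixed by $v$.

Finally, a linear map $T:V\to V'$ defines a rational map $X\dashrightarrow X'$ between any embeddings of $V$ and $V'$. The identity $T(v+x)=T(v)+T(x)$ holds for $x\in V$, hence as an identity of rational maps. Therefore:

**(E)** The domain of $T:X\dashrightarrow X'$ is $V$-stable, and $T$ is equivariant on it.

## 2. Matroid Schubert varieties

Let $\mathcal A$ be essential, and put $Y=Y_{\mathcal A}$ and $\boldsymbol\infty=(\infty,\dots,\infty)$.

**Lemma 1.** *$Y$ satisfies (FO) and (OP), and its stabilizers are the flats of $\mathcal A$. The only $V$-stable open neighbourhood of $\boldsymbol\infty$ in $Y$ is $Y$.*

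*Proof.* For a flat $F$, let $y_F$ have $H$-coordinate $0$ if $H\supseteq F$ and $\infty$ otherwise. Then $y_F=\lim tv$ for general $v\in F$, and the stabilizer of $y_F$ is $F$.

Given $y\in Y$, put $I=\{H:y_H\ne\infty\}$ and $F=\bigcap_{H\in I}H$. The linear relations among the $f_H$ with $H\in I$ persist at $y$. So some $w\in V$ has $f_H(w)=y_H$ for all $H\in I$. If $K\in\mathcal A$ contains $F$, then $f_K$ is a linear combination of these $f_H$, so $K\in I$. Hence $y=w+y_F$, which proves the first sentence.

For $v$ outside all the hyperplanes, $\lim(tv+y)=\boldsymbol\infty$. So every neighbourhood of $\boldsymbol\infty$ meets every orbit. ∎

**Lemma 2.** *$Y$ is normal.*

*Proof.* The normal locus is open and stable, so by Lemma 1 it suffices to treat a neighbourhood of $\boldsymbol\infty$. The affine chart on which no coordinate is $0$ has coordinate ring
$$R_{\mathcal A}=\mathbb C[\,1/f_H:H\in\mathcal A\,]\subseteq\mathbb C(V).$$
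We show that this ring is integrally closed for every arrangement, essential or not.

For $p\in\mathbb C[V]$ and $v\in V$, let $\deg_vp$ be the degree in $t$ of $p(x+tv)\in\mathbb C[V][t]$. The fractions $p/q$ with $\deg_vp\le\deg_vq$ form a valuation ring $\mathcal O_v$ of $\mathbb C(V)$. Thus
$$B_{\mathcal A}=\mathbb C[V][\,1/f_H:H\in\mathcal A\,]\ \cap\ \bigcap_{v\in V}\mathcal O_v$$
is integrally closed, and it contains $R_{\mathcal A}$. We prove $B_{\mathcal A}=R_{\mathcal A}$ by induction on $|\mathcal A|$, for all $V$ at once. If $\mathcal A$ is empty, an element of $B_{\mathcal A}$ is a polynomial that is constant in every direction, so both rings are $\mathbb C$.

Otherwise fix $H\in\mathcal A$. Let $\mathcal A'=\mathcal A\setminus\{H\}$, and let $\mathcal A''=\{K\cap H:K\in\mathcal A'\}$, an arrangement in $H$. Write $g\in B_{\mathcal A}$ as
$$g=\frac{p}{f_H^k\,q},$$
where $p$ is a polynomial, $k\geq 0$, and $q$ is a product of powers of the $f_K$ with $K\in\mathcal A'$. We show $g\in R_{\mathcal A}$ by a second induction, on $k$. If $k=0$, then $g\in B_{\mathcal A'}=R_{\mathcal A'}$.

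Let $k>0$. For $v\in H$ we have $\deg_vf_H=0$, so
$$\deg_v(p|_H)\le\deg_vp\le\deg_vq=\deg_v(q|_H).$$
The equality holds because both sides count the linear factors of $q$ that do not vanish at $v$. Hence $(p/q)|_H\in B_{\mathcal A''}=R_{\mathcal A''}$. Lift this element to $r\in R_{\mathcal A'}$.

Now $p/q-r$ vanishes on $H$, so $g-r/f_H^k\in B_{\mathcal A}$ can be written in the above form with exponent $k-1$. It therefore lies in $R_{\mathcal A}$, and so does $g$. ∎

## 3. Regularity of linear forms

Linear forms on $V$ are rational functions on any $V$-embedding $X$. We work with the following condition.

- **(R)** For every $x\in X$, each linear form vanishing on $V_x$ is regular at $x$.

Call $X$ *linear* if it is normal and satisfies (FO) and (R).

For a subspace $F\subseteq V$, let $X_F$ be the domain of the quotient map $\pi_F:X\dashrightarrow V/F$. Let $Z_F=\pi_F^{-1}(0)\subseteq X_F$, with its reduced structure. By (E), every $x\in X_F$ has $V_x\subseteq F$. Condition (R) gives the converse, so under (R)
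$$X_F=\{x\in X:V_x\subseteq F\}.$$

**Lemma 3.** *If $V=W\oplus F$, then $W\times Z_F\to X_F$, $(w,z)\mapsto w+z$, is an isomorphism. If $X$ is linear and $F$ is a stabilizer, then $Z_F$ is a linear $F$-embedding with a fixed point.*

*Proof.* Identify $V/F$ with $W$. By (E), the inverse map is $x\mapsto(\pi_F(x),-\pi_F(x)+x)$. So $Z_F$ is irreducible, and it is an $F$-embedding because $Z_F\cap V=F$.

The product decomposition shows that $Z_F$ inherits normality and (FO). It inherits (R) because its points have the same stabilizers in $F$ as in $V$, and linear forms on $F$ extend to $V$. If $F=V_x$, then $x\in X_F$, and its component in $Z_F$ is fixed by $F$. ∎

**Lemma 4.** *For a normal embedding satisfying (FO), we have* (OP) ⇒ (R) ⇔ (SL).

*Proof.* Fix $x\in X$ and put $F=V_x$.

(OP) ⇒ (R). Suppose that a linear form $f$ vanishes on $F$ but is not regular at $x$. By (F1), it has a pole along a prime divisor $D\ni x$. As a component of $X\setminus V$, this divisor is stable. Its dense orbit contains a point $y=\lim tv$. The vector $v$ fixes this orbit pointwise, so it fixes $x$, and thus $f(v)=0$.

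For general $w\in V$, the function $1/f$ is regular and zero at $w+y$. Hence $f(w+tv)\to\infty$ as $t\to\infty$. But $f(w+tv)=f(w)$ is constant, a contradiction.

(R) ⇒ (SL). By Lemma 3, the translate of $Z_F$ through $x$ is a slice.

(SL) ⇒ (R). A slice $S$ through $x$ gives a stable open neighbourhood $V*_FS$ of $x$, with an equivariant projection $\tau$ to $V/F$. This neighbourhood contains the dense orbit $V$, on which $\tau=\pi_F+\tau(0)$. So $\pi_F$ is regular at $x$. ∎

## 4. The main step

**Proposition 5.** *Let $X$ be a linear $V$-embedding with a fixed point $o$. Let $\mathcal A$ be the finite set of hyperplanes that occur as stabilizers. Then $\mathcal A$ is essential, and the identity of $V$ extends to an isomorphism $X\cong Y_{\mathcal A}$. In particular, $X$ is complete.*

*Proof.* We induct on $\dim V$. The case $V=0$ is trivial.

*Step 1: for $H\in\mathcal A$, the form $f_H$ extends to a morphism $X\to\mathbb P^1$.*

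By Lemma 3 and induction, $Z_H$ is complete, hence closed in $X$. If $f_H$ vanishes along a prime divisor, then the general point of that divisor lies in $Z_H$, so the whole divisor does. By (F1), $1/f_H$ is therefore regular on $X\setminus Z_H$. Also $f_H$ is regular on $X_H\supseteq Z_H$. These two open sets cover $X$.

We obtain an equivariant morphism
$$\phi=(f_H)_{H\in\mathcal A}:X\to(\mathbb P^1)^{\mathcal A}.$$
Since $o$ is fixed, $\phi(o)=\boldsymbol\infty$.

*Step 2: $o$ is isolated in the fibre $\phi^{-1}(\boldsymbol\infty)$.*

This fibre is closed and stable. It contains no one-dimensional orbit: the stabilizer of such an orbit is some $H\in\mathcal A$, and $f_H$ is finite on the orbit by (R).

Suppose that $o$ is not isolated. Among the positive-dimensional irreducible closed stable subsets of the fibre that contain $o$, choose $C$ of least dimension. Its dense orbit $O$ is affine and does not contain $o$. By (F2), a component of $C\setminus O$ through $o$ has dimension $\dim C-1$. This component is stable, so minimality forces $\dim C=1$. Then $O$ is a one-dimensional orbit in the fibre, a contradiction.

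*Step 3: $\phi$ is an isomorphism onto $Y_{\mathcal A}$.*

By Step 2 and (F3), the closure of $\phi(V)$ has dimension $\dim V$. So the linear map $\phi|_V$ is injective, and $\mathcal A$ is essential. Thus $\phi:X\to Y_{\mathcal A}$ extends the identity of $V$.

By Lemma 2 and (F3), the rational inverse of $\phi$ is defined at $\boldsymbol\infty$. Its domain is stable by (E), so it is all of $Y_{\mathcal A}$ by Lemma 1. The two morphisms are mutually inverse because they are so on $V$. ∎

**Proof of Theorem A.** Lemmas 1 and 2 give (1) ⇒ (3), and Lemma 4 gives (3) ⇒ (2). Assume (2). Then $X$ is linear by Lemma 4. An orbit of least dimension is closed, hence complete and affine, hence a fixed point. Proposition 5 gives (1). ∎

## 5. Partial compactifications

Let $X$ be linear, and let $\mathcal L(X)$ be its finite set of stabilizers. The open sets $X_F$ with $F\in\mathcal L(X)$ cover $X$. For each such $F$, Lemma 3 and Proposition 5 give
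$$X_F\cong W\times Z_F,\qquad Z_F\cong Y_{\mathcal A_F},\tag{$*$}$$
where $V=W\oplus F$ and $\mathcal A_F$ is an essential arrangement in $F$. With Lemma 1, this has three consequences.

- **(a)** $X$ satisfies (OP). So by Lemma 4, each of conditions (2) and (3) is equivalent to linearity, for any embedding.
- **(b)** The members of $\mathcal L(X)$ contained in $F$ are the flats of $\mathcal A_F$.
- **(c)** If $v\in F\in\mathcal L(X)$, then $\lim tv$ exists and lies in $Z_F$. Its stabilizer, which we denote by $[v]$, satisfies $v\in[v]\subseteq F$.

**Lemma 6.** *Let $X$ and $X'$ be linear embeddings of $V$ and $V'$. A linear map $T:V\to V'$ extends to a morphism $X\to X'$ if and only if it satisfies (M1) and (M2) for $\mathcal L(X)$ and $\mathcal L(X')$. The extension is unique.*

*Proof.* Uniqueness holds because $V$ is dense.

Suppose that $T$ extends. Then $T(V_x)\subseteq V'_{T(x)}$, which gives (M1). For (M2), let $E=F\cap T^{-1}(F')$ and $v\in E$. Since $T(\lim tv)=\lim tT(v)$, property (c) gives
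$$T([v])\subseteq[T(v)]\subseteq F'.$$
Hence $v\in[v]\subseteq E$. So the vector space $E$ is a finite union of members of $\mathcal L(X)$, and must equal one of them.

Conversely, assume (M1) and (M2). Given $F\in\mathcal L(X)$, choose $F'\in\mathcal L(X')$ containing $T(F)$. For $H'\in\mathcal A_{F'}$, the form $f_{H'}\circ T|_F$ has kernel $F\cap T^{-1}(H')\in\mathcal L(X)$. By (b), this form is zero or a multiple of some $f_H$ with $H\in\mathcal A_F$. In either case it extends to a morphism $Y_{\mathcal A_F}\to\mathbb P^1$.

Together these morphisms extend $T|_F$ to $Y_{\mathcal A_F}\to Y_{\mathcal A_{F'}}\subseteq X'$. By $(*)$, the formula $w+z\mapsto T(w)+T(z)$ then extends $T$ to $X_F$. So the rational map $T$ is defined everywhere. ∎

**Proof of Theorem B.** For linear $X$, Lemma 6 applied to the identity shows that $\mathcal L(X)$ is closed under intersection. It contains $V_0=0$, so by (b) it is a partial arrangement. By Lemma 6, the functor $X\mapsto\mathcal L(X)$ is fully faithful on linear embeddings. In particular, if two linear $V$-embeddings have the same stabilizers, the identity of $V$ extends to an isomorphism between them.

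In view of (a), it remains to construct a linear embedding $Y_{\mathcal L}$ whose stabilizers form a given partial arrangement $\mathcal L$.

For $F\in\mathcal L$, choose a complement $W$ and put $U_F=W\times Y_{\mathcal A_F}$. By Lemmas 1, 2 and 4, this is a linear $V$-embedding whose stabilizers are the members of $\mathcal L$ contained in $F$. The projection $U_F\to V/F$ is proper.

For $F,G\in\mathcal L$, the open subsets of $U_F$ and $U_G$ defined by $V_x\subseteq F\cap G$ are linear and have the same stabilizers as $U_{F\cap G}$. So both are identified with $U_{F\cap G}$ by extensions of the identity. These identifications preserve stabilizers, so they match up the triple overlaps. They satisfy the cocycle condition because they do so on $V$. Glue the $U_F$ along them to obtain an integral scheme $Y_{\mathcal L}$ of finite type with a $V$-action.

For separatedness, we need each diagonal map $\delta:U_{F\cap G}\to U_F\times U_G$ to have closed image. Its composite with the projection to $V/F\times V/G$ equals
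$$U_{F\cap G}\to V/(F\cap G)\hookrightarrow V/F\times V/G,$$
which is proper. Since $U_F\times U_G$ is separated, $\delta$ is proper [H, II.4.8(e)], so its image is closed.

Thus $Y_{\mathcal L}$ is a $V$-embedding. It is linear, with set of stabilizers $\mathcal L$, because it is covered by the finitely many stable open sets $U_F$. ∎
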